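\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\head}[1]{\medskip\par\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\bad}{bad}

\title{A sharp stability theorem for multi-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $K_t$-free subgraph of a complete multi-partite graph, with $m$ edges fewer than the maximum possible. We show that $G$ becomes $(t-1)$-partite after the deletion of at most $m+C\min\{m,m^2/\lambda^2\}$ edges. Here $C$ is an absolute constant, $\lambda$ is an explicit quantity no smaller than the size of the $(t-1)$-th largest part, and the number and sizes of the parts are arbitrary. The leading constant and the order of the second term are best possible. In particular, F\"uredi's bound $m$ for complete host graphs fails in this setting. We deduce the multi-partite stability theorem of Chen, Lu and Yuan with the optimal quadratic dependence between its parameters. As applications, we show that all extremal graphs in the theorem of Bollob\'as, Erd\H{o}s and Straus are $(t-1)$-partite, and we determine the multi-partite Tur\'an number of linearly many vertex-disjoint cliques.
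\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. By Tur\'an's theorem \cite{Tur}, the largest $K_t$-free graph on $n$ vertices is the balanced complete $(t-1)$-partite graph $T(n,t-1)$. This paper concerns the same question inside a multi-partite host graph.

Let $r\ge t\ge3$, and let $K=K_{n_1,\ldots,n_r}$ have vertex set $V$ and parts $V_1,\ldots,V_r$ of sizes $n_1\ge\cdots\ge n_r\ge1$. We write $G\subseteq K$ when $G$ is a spanning subgraph of $K$, and ${\rm ex}(n_1,\ldots,n_r,F)$ for the largest number of edges in an $F$-free $G\subseteq K$. For a partition $\cP=(P_1,\ldots,P_{t-1})$ of $V$, the graph $K[\cP]$ consists of the edges of $K$ between different classes. Let $f$ be the maximum of $e(K[\cP])$ over the partitions whose classes are unions of parts.

\begin{theorem}[Bollob\'as, Erd\H{o}s and Straus \cite{BES}]\label{bes}
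${\rm ex}(n_1,\ldots,n_r,K_t)=f$.
\end{theorem}

Let $D(G)$ be the least number of edges whose deletion makes $G$ $(t-1)$-partite. The stability theorem of Erd\H{o}s and Simonovits (see \cite{Sim}) shows that $D(G)=o(n^2)$ for an $n$-vertex $K_t$-free graph with $e(T(n,t-1))-o(n^2)$ edges. F\"uredi found a quantitative form which needs no assumption on $n$.

\begin{theorem}[F\"uredi \cite{Fur}]\label{furedi}
If $G$ is an $n$-vertex $K_t$-free graph with $e(T(n,t-1))-m$ edges, then $D(G)\le m$.
\end{theorem}

For fixed $t$ and small $m/n^2$, Roberts and Scott \cite{RS} improved this to $O(m^{3/2}/n)$. An asymptotically sharp bound is due to Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP}, and an exact result to Kor\'andi, Roberts and Scott \cite{KRS}.

Stability in multi-partite hosts was established by Chen, Lu and Yuan \cite{CLY}, whose terminology we recall. A nonempty part $V_i$ is \emph{integral} in $P_a$ if $V_i\subseteq P_a$, and \emph{partial} in $P_a$ if it meets both $P_a$ and its complement. In the latter case $V_i$ and $P_a$ are both called partial. The \emph{integral part} of $P_a$ is the union of the parts integral in it. The partition $\cP$ is \emph{stable} if
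\begin{itemize}
\item[(S1)] at most one part is partial in each class;
\item[(S2)] the integral parts of the partial classes have a common size, and no class is smaller than this;
\item[(S3)] no partial $V_i$ is larger than the integral part of any class;
\item[(S4)] if $V_i$ is integral in $P_a$, then $P_a\setminus V_i$ is no larger than the integral part of any other class.
\end{itemize}
It is an \emph{$(X,\epsilon)$-stable} partition of $G$ if $|X|\le\epsilon n_{t-1}$, it becomes stable when $X$ is removed from all parts and classes, and the neighbourhoods of each vertex in $G-X$ and in $K[\cP]-X$ differ in at most $\epsilon n_{t-1}$ vertices.

\begin{theorem}[Chen, Lu and Yuan \cite{CLY}]\label{cly}
Given $r$, $0<\epsilon<1$ and $F$ with $\chi(F)=t$, there is $\delta>0$ with the following property. If $n_{t-1}\ge1/\delta$ and $G\subseteq K$ is $F$-free with $e(G)\ge f-\delta n_{t-1}^2$, then one can delete at most $\epsilon n_{t-1}^2$ edges of $G$ to obtain a graph with an $(X,\epsilon)$-stable partition, whose classes have integral parts larger than $(1-\epsilon)n_{t-1}$ once $X$ is removed.
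\end{theorem}

Han and Zhao \cite{HZ2} proved and applied a version for parts of equal size. Both results are qualitative and keep $r$ fixed. It is natural to ask whether Theorem~\ref{furedi} holds in every multi-partite host. We show that it does not, and we find the order of the necessary correction. The relevant scale is
\begin{equation}\label{lambda}
\lambda=\min_{0\le s<t-1}\frac{n_{s+1}+\cdots+n_r}{t-1-s},
\end{equation}
which satisfies $n_{t-1}\le\lambda\le rn_{t-1}$. For the complete graph on $n$ vertices, $\lambda=n/(t-1)$.

\begin{theorem}[Sharp Multi-partite Stability Theorem]\label{main}
There is an absolute constant $C$ such that, for all $r\ge t\ge3$ and all $n_1\ge\cdots\ge n_r$, every $K_t$-free graph $G\subseteq K$ with $f-m$ edges satisfies
$$D(G)\le m+C\min\left\{m,\frac{m^2}{\lambda^2}\right\}.$$
In particular, $D(G)\le m$ whenever $m<\lambda/\sqrt C$.
\end{theorem}

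\head{Example.} Let $r=t$ and let all parts have size $n$. Then $f=e(K)-n^2$ and $\lambda=tn/(t-1)$. Choose $W_1\subseteq V_1$ of size $n-a$, $W_5\subseteq V_3$ of size $n-b$ and $W_4\subseteq V_2$ of size $c$. Put $W_2=V_2\setminus W_4$ and $W_3=(V_1\cup V_3)\setminus(W_1\cup W_5)$. Join $W_i$ to $W_{i+1}$ cyclically, and keep all edges of $K$ meeting $V_4\cup\cdots\cup V_t$. The resulting $G\subseteq K$ is a blow-up of the join of $C_5$ and $K_{t-3}$, which is $K_t$-free and $t$-chromatic. Counting edges gives $m=a(n-c)+bc-ab$.

By choosing a random vertex in each blown-up set, we see that $D(G)$ is at least the smallest product of the sizes of two joined sets. Also $D(G)\le|W_3||W_4|$. Two choices of parameters are of interest.
\begin{itemize}
\item If $a=0$, $b=1$ and $1\le c\le n/2$, then $D(G)=m=c$.
\item If $n$ is even, $c=n/2$ and $1\le a=b\le n/3$, then $m=a(n-a)$ and
$$D(G)=an=m+a^2\ge m+m^2/\lambda^2.$$
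\end{itemize}
So for every $t$ the coefficient of $m$ cannot be lowered, and the term $m^2/\lambda^2$ has the right order for $\lambda\le m=O(\lambda^2)$. The inequality $D(G)\le m$ already fails at $m=n-1<\lambda$, and $a=n/3$ gives $D(G)=3m/2$.

\medskip

For a general forbidden graph we obtain the following two results. The first is uniform in $r$. The second is Theorem~\ref{cly} with $\delta$ quadratic in $\epsilon$ and with no deletion of edges.

\begin{theorem}\label{general}
Let $\chi(F)=t\ge3$ and $\epsilon>0$, and let $\lambda$ be sufficiently large in terms of $F$ and $\epsilon$ only. If $G\subseteq K$ is $F$-free and $e(G)\ge f-m$, where $m\ge0$, then
$$D(G)\le m+C\min\{m,m^2/\lambda^2\}+\epsilon\lambda^2.$$
\end{theorem}

\begin{theorem}\label{structure}
For every $r$ there is $c_r>0$ with the following property. Let $3\le\chi(F)=t\le r$ and $0<\epsilon<1$, and let $n_{t-1}$ be sufficiently large. Every $F$-free graph $G\subseteq K$ with $e(G)\ge f-c_r\epsilon^2n_{t-1}^2$ has an $(X,\epsilon)$-stable partition, whose classes have integral parts larger than $(1-\epsilon)n_{t-1}$ once $X$ is removed.
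\end{theorem}

\head{Remark.} The exponent $2$ is optimal. In $K_{n,n,n}$, with $\epsilon<1/10$, join $V_1$ to $V_2\cup V_3$ and then delete a complete bipartite graph with $4\epsilon n$ vertices on each side. After any $\epsilon n$ vertices are removed, some two vertices of $V_1$ have neighbourhoods differing in between $3\epsilon n$ and $4\epsilon n$ vertices. An $(X,\epsilon)$-stable partition would force this difference to be at most $2\epsilon n$ or at least $(2-3\epsilon)n$. We do not determine the best value of $C$, or the true order of the term $\epsilon\lambda^2$ in Theorem~\ref{general}.

\medskip

Our first application is the case $m=0$ of Theorem~\ref{main}. It was proved in \cite{CLY} for sufficiently large $n_{t-1}$.

\begin{corollary}\label{extremal}
For all part sizes, every extremal graph in Theorem~\ref{bes} is $(t-1)$-partite.
\end{corollary}

The second application concerns $kK_t$, the union of $k$ vertex-disjoint copies of $K_t$. Han and Zhao \cite{HZ1} determined ${\rm ex}(n_1,\ldots,n_4,kK_3)$ for large parts and conjectured a general formula. Chen, Lu and Yuan \cite{CLY} proved the conjecture for fixed $r,t,k$ and sufficiently large $n_{t-1}$. We extend their theorem to linearly many cliques and arbitrary $r$.

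\begin{theorem}\label{cliques}
There is an absolute constant $c_0>0$ such that, if $1\le k\le c_0\lambda/t$, then every $kK_t$-free graph $G\subseteq K$ with the maximum number of edges becomes $(t-1)$-partite after the deletion of at most $k-1$ vertices. Thus ${\rm ex}(n_1,\ldots,n_r,kK_t)$ is the largest size of a graph obtained from some $K[\cP]$ by adding all edges of $K$ at $k-1$ vertices.
\end{theorem}

For fixed $t$ this range has the right order, since the conclusion fails for a large complete host on $n$ vertices when $k=\lfloor n/t\rfloor+1$.

Section~\ref{prelim} contains notation and basic lemmas. In Section~\ref{properties} we study partitions that are nearly extremal. Theorems~\ref{main}, \ref{general} and~\ref{structure} are proved in Section~\ref{proofs}, and Theorem~\ref{cliques} in Section~\ref{applications}.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and notation}

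Put $p=t-1$. In the proofs we also allow the trivial cases $r=p$ and $p=1$. A \emph{partition} has $p$ classes, some of which may be empty. We write $D_{p'}$ in place of $D$ when the number of classes is $p'$. The sets $V_i\cap P_a$ are the \emph{cells} of $\cP$, and
$$x_{ia}=|V_i\cap P_a|,\qquad y_{ia}=|P_a\setminus V_i|,\qquad z_{ia}=|V_i\setminus P_a|.$$

For $G\subseteq K$, let $M$ be the graph formed by the edges of $K$ not in $G$, and let $m(G)=f-e(G)$ be the \emph{deficit} of $G$. An edge of $G$ inside a class is \emph{bad}, and an edge of $M$ between two classes is \emph{missing}. Their numbers are $\bad(\cP)$ and $\mis(\cP)$, and $\mu(v)$ is the number of missing edges at $v$. With $\loss(\cP)=f-e(K[\cP])$, we have
\begin{equation}\label{identity}
m(G)=\loss(\cP)+\mis(\cP)-\bad(\cP).
\end{equation}
We call $\cP$ \emph{optimal} for $G$ if $\bad(\cP)=D(G)$. Moving one vertex of $V_i$ from $P_a$ to $P_b$ changes the loss by $y_{ib}-y_{ia}$.

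To \emph{rewire} $v\in V_i$ to a set $N\subseteq V\setminus V_i$ is to replace its neighbourhood by $N$. If $N$ spans no $K_p$, then $v$ lies in no $K_t$ afterwards. As in Zykov's symmetrization \cite{Zyk}, we usually take $N=N_G(u)\setminus V_i$ for some vertex $u$. The least $M$-degree that $v$ can acquire in this way is
$$\nu_i(G)=\min_{u\in V}|V\setminus(V_i\cup N_G(u))|.$$

\subsection{Basic lemmas}

For a nonnegative real $r\times p$ matrix $x$ with row sums $n_1,\ldots,n_r$, let $\Phi(x)=\sum_{i<j}\sum_a x_{ia}x_{ja}$. Put each $V_i$, independently, into class $a$ with probability $x_{ia}/n_i$. The expected number of edges of $K$ inside classes is $\Phi(x)$, so $\Phi(x)\ge e(K)-f$. Hence $D(K)=e(K)-f$, and every partition with cell sizes $x$ satisfies
\begin{equation}\label{round}
\loss(\cP)=\Phi(x)-D(K)\ge0.
\end{equation}
Note also that $m(G)=e(M)-D(K)$.

\begin{lemma}\label{scale}
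Let $s_0$ be the number of parts larger than $\lambda$, and let $U_0$ be the union of the other parts.
\begin{itemize}
\item[(a)] We have $\sum_i\min\{n_i,\lambda\}=p\lambda$, $s_0<p$ and $|U_0|=(p-s_0)\lambda$. Moreover,
$$D(K)\le D_{p-s_0}(K[U_0])\le\lambda|U_0|/2\le p\lambda^2/2.$$
\item[(b)] Let $L\ge1$, let $s$ be the number of parts larger than $L\lambda$, and let $U$ be the union of the others. Then $|U|\le L(p-s)\lambda$. The host $K[U]$ with $p-s$ classes has the same value of $\lambda$, and $D_{p-s}(K[U])\ge D(K)$.
\item[(c)] Deleting a vertex of $K$ decreases $\lambda$ by an amount between $0$ and $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The sum in (a) equals $\min_s(s\lambda+\sum_{i>s}n_i)$, which is $p\lambda$ by \eqref{lambda}. As $\lambda\ge n_p$, we have $s_0<p$, and the value of $|U_0|$ follows. For the bound on $D(K)$, give each part outside $U_0$ its own class and split $U_0$ at random among the other classes. For (b), observe that $n_i\le L\min\{n_i,\lambda\}$ for the parts in $U$, that the minimum in \eqref{lambda} is attained at $s_0\ge s$, and that each of the $s$ large parts can be given its own class. For (c), each numerator in \eqref{lambda} decreases by $0$ or $1$.
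\end{proof}

\begin{lemma}\label{small}
Every partition satisfies $\loss(\cP)\ge\frac12\sum_a\max\{\lambda/2-|P_a|,0\}^2$.
\end{lemma}

\begin{proof}
Suppose that $|P_b|<\lambda/2$. Since $\sum_a\sum_i\min\{x_{ia},\lambda\}\ge p\lambda$, some class $P_a$ has $\sum_i\min\{x_{ia},\lambda\}>\lambda$. This class is larger than $\lambda$ and meets at least two parts. Its smallest nonempty cell therefore has $y_{ia}>\lambda/2$. Moving a vertex from this cell to $P_b$ lowers the loss by more than $\lambda/2-|P_b|$ and leaves $P_a$ larger than $\lambda/2$. Repeat until no class is smaller than $\lambda/2$, and use \eqref{round}.
\end{proof}

The next lemma is obtained from F\"uredi's proof of Theorem~\ref{furedi}.

\begin{lemma}\label{blowup}
Let $G\subseteq K$ be $K_t$-free, and suppose that vertices in the same part have the same neighbourhood. Then there is a partition into unions of parts with $\loss(\cP)\le m(G)$ and $\mis(\cP)+\bad(\cP)\le3m(G)$.
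\end{lemma}

\begin{proof}
Let $R_0=V$. Given $R_{a-1}\ne\emptyset$, let $R_a$ be the neighbourhood in $G[R_{a-1}]$ of a vertex of maximum degree in that graph, and put $P_a=R_{a-1}\setminus R_a$. The chosen vertices form a clique, so the process ends within $p$ steps. All these sets are unions of parts. Summing degrees over $P_a$ gives $2e(P_a)+e(P_a,R_a)\le|P_a||R_a|$. Hence $\mis(\cP)\ge2\bad(\cP)$, and \eqref{identity} gives both bounds.
\end{proof}

We also use two known results.

\begin{lemma}[Haxell \cite{Hax}]\label{haxell}
If the vertex set of a graph of maximum degree $d$ is partitioned into nonempty sets of size at least $2d$, then some independent set contains one vertex from each of them.
\end{lemma}

Let $K_t^q$ be the complete $t$-partite graph with parts of size $q$.

\begin{lemma}[Erd\H{o}s, Frankl and R\"odl \cite{EFR}]\label{removal}
For all $t,q\ge2$ and $\alpha>0$, every $K_t^q$-free graph on a sufficiently large number $n$ of vertices can be made $K_t$-free by deleting at most $\alpha n^2$ edges.
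\end{lemma}

\section{Properties of nearly extremal partitions}\label{properties}

Throughout this section, $G\subseteq K$ is arbitrary and $\cP$, $\Delta$, $h$ satisfy
\begin{equation}\label{setting}
\loss(\cP)+\mis(\cP)\le\Delta,\qquad 0<h\le\lambda/10^4,\qquad 0<\Delta\le h^2/1000.
\end{equation}
Put $\delta=\Delta/h$, so that $\delta\le h/1000$. We say that $V_i$ is \emph{divided at $a$} if $x_{ia}\ge h$ and $z_{ia}\ge h$. The first lemma is a quantitative counterpart of the description of extremal partitions in \cite{CLY}. Its proof uses only $\loss(\cP)\le\Delta$.

\begin{lemma}\label{partition}
The following hold for all classes $a,b$ and parts $i,j$.
\begin{itemize}
\item[(a)] $|P_a|\ge\lambda/3$.
\item[(b)] $x_{ia}(y_{ia}-y_{ib})\le\Delta$.
\item[(c)] If $z_{ia}\ge h$, then $y_{ia}\ge\lambda/6$.
\item[(d)] If $V_j$ is divided at $a$, then $\sum_{i\ne j}\min\{x_{ia},z_{ia}\}\le2\delta$. In particular, no other part is divided at $a$.
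\item[(e)] If no part is divided at $a$, then $\sum_{i:\,z_{ia}\ge h}x_{ia}\le2h$.
\item[(f)] If $|R|\ge2$ and $x_{ja}\ge h$ for all $a\in R$, then $\sum_{a\in R}x_{ja}\le y_{jb}+|R|\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{small}, and (b) follows by moving the cell $V_i\cap P_a$ to $P_b$.

For (c), let $b\ne a$. Of the two cells of $V_i$ in $P_a$ and $P_b$, move the one with the larger value of $y$ into the other class. This does not increase the loss, and it leaves a class of size $\max\{y_{ia},y_{ib}\}$. By (a), this maximum is at least $\lambda/3$. So if $y_{ia}<\lambda/6$, then moving all of $V_i$ into $P_a$ lowers the loss by at least $h\lambda/6>\Delta$, which is impossible.

For (d) and (e), let $\xi_i\in[-x_{ia},z_{ia}]$ be random variables of mean zero. Replace $x_{ia}$ by $x_{ia}+\xi_i$, and replace $x_{ib}$ by $x_{ib}(1-\xi_i/z_{ia})$ for $b\ne a$. Rows with $z_{ia}=0$ have $\xi_i=0$ and are left unchanged. The new matrix is nonnegative and has the same row sums. Taking the expectation of $\Phi$ and using \eqref{round}, we get
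\begin{equation}\label{perturb}
\Delta\ge-\sum_{i<l}\kappa_{il}\,\E\xi_i\xi_l,\qquad\text{where }\ \kappa_{il}=1+\sum_{b\ne a}\frac{x_{ib}x_{lb}}{z_{ia}z_{la}}\in[1,2].
\end{equation}

If (d) fails, choose $0\le\alpha_i\le\min\{x_{ia},z_{ia}\}$ for $i\ne j$, with sum $\alpha\in(2\delta,h/2]$. For a uniformly random sign $\sigma$, take $\xi_j=\sigma h$ and $\xi_i=-\sigma\alpha_i$. Then \eqref{perturb} gives $\Delta\ge h\alpha-\alpha^2\ge h\alpha/2>\Delta$.

If (e) fails, then, since each cell in the sum is smaller than $h$, we can choose $0\le\alpha_i\le\min\{x_{ia},h/2\}$ with sum $h$, supported on the indices with $z_{ia}\ge h$. Pick one index $i^*$, with $\Pr(i^*=i)=\alpha_i/h$, and take $\xi_i=h\one[i=i^*]-\alpha_i$. Then $\E\xi_i\xi_l=-\alpha_i\alpha_l$ for $i\ne l$. So \eqref{perturb} gives $\Delta\ge\frac12(h^2-\sum\alpha_i^2)\ge h^2/4$, again a contradiction.

For (f), let $x$ be the sum in question. Let $a\in R$ carry the largest cell of $V_j$, and let $a'\in R\setminus\{a\}$. Move the other $|R|-2$ cells into $P_a$. By (b), each move raises the loss by at most $\Delta$. Now regroup these two classes into their intersection with $V_j$ and the rest. This raises the loss by at most $y_{ja}y_{ja'}-x\min\{y_{ja},y_{ja'}\}$. The minimum here is at least $h$ by (c), so \eqref{round} yields $x\le\max\{y_{ja},y_{ja'}\}+(|R|-1)\delta$. By (b), the maximum is at most $y_{jb}+\delta$.
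\end{proof}

Call $u\in V_i\cap P_a$ \emph{typical} if $z_{ia}<h$ and $\mu(u)<h$. Such a vertex has fewer than $2h$ non-neighbours outside its class. At most $2\delta$ vertices have $\mu\ge h$. Hence, by (d) and (e):
\begin{itemize}
\item if no part is divided at $a$, then all but at most $3h$ vertices of $P_a$ are typical;
\item if $V_j$ is divided at $a$, then all but at most $4\delta$ vertices of $P_a\setminus V_j$ are typical.
\end{itemize}
By (a) and (c), every class contains a typical vertex. We write $V_{j(a)}$ for the part divided at $a$, when there is one.

\begin{lemma}\label{obstruction}
Let $S$ be a set of classes, and let $N\subseteq V$ satisfy $|N\cap P_a|\ge10h$ for all $a\in S$. Suppose that $G[N]$ has no clique with one vertex in each class of $S$. Then there are distinct $a,b\in S$ and a part $V_j$, divided at both, such that $|(N\cap P_a)\setminus V_j|\le5h$ and $|(N\cap P_b)\setminus V_j|\le5h$.
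\end{lemma}

\begin{proof}
Call $a\in S$ \emph{poor} if $N\cap P_a$ contains fewer than $4h$ typical vertices. For a poor class, $j(a)$ exists and $|(N\cap P_a)\setminus V_{j(a)}|\le5h$. Suppose that the indices $j(a)$ of the poor classes are all distinct. If $a$ is poor, let $Y_a$ consist of the vertices of $N\cap P_a\cap V_{j(a)}$ with $\mu<h$. Otherwise let $Y_a$ consist of the typical vertices of $N\cap P_a$. In both cases $|Y_a|\ge4h$.

If $a$ is poor, then no typical vertex outside $P_a$ lies in $V_{j(a)}$, so $V_{j(a)}$ avoids every other $Y_b$. Consequently each vertex of each $Y_a$ has fewer than $2h$ non-neighbours in the other sets $Y_b$. Lemma~\ref{haxell}, applied to the graph of these non-adjacent pairs, produces a forbidden clique.
\end{proof}

The next lemma shows that a vertex with many neighbours in every class must have a correspondingly small degree. Its error term is linear in $\Delta$, which is the source of the term $m^2/\lambda^2$ in Theorem~\ref{main}.

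\begin{lemma}\label{vertex}
Suppose that $N\subseteq V\setminus V_i$ spans no $K_p$ and that $\beta=\min_a|N\cap P_a|\ge12h$. Then $W=V\setminus(V_i\cup N)$ satisfies $|W|\ge\nu_i(G)+\beta-19\delta$.
\end{lemma}

\begin{proof}
Write $q_a=|(N\cap P_a)\setminus V_{j(a)}|$ when $j(a)$ exists. Call two distinct classes $a,b$ a \emph{couple} if $j(a)=j(b)$ and $q_a,q_b\le7h$. By Lemma~\ref{obstruction} there is a couple. Let $\mathcal B$ be the union of all couples.

For $c\in\mathcal B$ the set $N$ meets $V_{j(c)}$, so $j(c)\ne i$. By Lemma~\ref{partition}(d), at most one $c\in\mathcal B$ has $x_{ic}>2\delta$. We may thus choose a couple $a,b$ such that $x_{ic}\le2\delta$ for all $c\in\mathcal B\setminus\{a\}$. For these $c$,
\begin{equation}\label{other}
|W\cap P_c|\ge y_{j(c)c}-2\delta-q_c.
\end{equation}

Let $j=j(a)=j(b)$. By Lemma~\ref{partition}(c) and (d), at least $\lambda/6-2\delta\ge h$ vertices of $P_a$ lie in parts $V_l$ with $z_{la}\le2\delta$. One of them has $\mu\le\Delta/h=\delta$, and it shows that $\nu_i(G)\le y_{ia}+3\delta$. Therefore
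$$|W\cap P_a|=y_{ia}-|N\cap P_a|\ge\nu_i(G)-3\delta-x_{ja}-q_a.$$
By Lemma~\ref{partition}(f) we have $y_{jb}\ge x_{ja}+x_{jb}-2\delta$, and clearly $x_{jb}\ge\beta-q_b$. Adding \eqref{other} for $c=b$, we obtain
$$|W\cap(P_a\cup P_b)|\ge\nu_i(G)+\beta-7\delta-q_a-2q_b.$$

If $\mathcal B$ contains a third class $c$, then \eqref{other} gives $|W\cap P_c|\ge\lambda/6-8h\ge q_a+2q_b$, and we are done. Suppose that $\mathcal B=\{a,b\}$. If some $u\in N\cap P_a$ were typical, then Lemma~\ref{obstruction}, applied to $N\cap N_G(u)$ and the classes other than $a$, would give a couple not containing $a$. So $N\cap P_a$ has no typical vertex, and $q_a\le4\delta$. Likewise $q_b\le4\delta$, and the lemma follows.
\end{proof}

Call an edge $uv$ \emph{blocked} if $N_G(u)\cap N_G(v)$ can be made $K_{p-1}$-free by deleting at most $h$ vertices. Blocked edges can occur inside a class, as the edges between $W_3$ and $W_4$ in the first case of the Example show. This configuration was identified in \cite[Section 5]{CLY}, and it also appears in a construction of \cite{HZ2}. We show that each such edge costs two units of loss.

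\begin{lemma}\label{blocked}
Let $h=\lambda/10^4$ and let $\cP$ be optimal for $G$. Suppose that, for every $i$ and every $v\in V_i$, we have $d_M(v)\le\nu_i(G)+12h$, and $N_G(v)$ can be made $K_p$-free by deleting at most $h$ vertices. Then every vertex lies in at most $15h$ bad edges, and at most $\loss(\cP)/2$ bad edges are blocked.
\end{lemma}

\begin{proof}
Let $v\in V_i\cap P_a$ have $\beta_v$ neighbours in $P_a$. By optimality it has at least $\beta_v$ neighbours in every class. Apply Lemma~\ref{vertex} to $N_G(v)$ with at most $h$ vertices deleted. Either $\beta_v<13h$, or $\nu_i(G)+13h\ge\nu_i(G)+\beta_v-h-19\delta$. In both cases $\beta_v\le15h$.

A typical vertex of $P_b$ shows that $\nu_i(G)\le y_{ib}+2h$. Since $d_M(v)=y_{ia}-\beta_v+\mu(v)$, we get
\begin{equation}\label{local}
y_{ia}+\mu(v)\le y_{ib}+30h\qquad\text{for every class }b.
\end{equation}
In particular, $\mu(v)\le30h$.

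\head{Claim 1.} Suppose that $V_l$ is divided at two classes $b,b'$, that $i\ne l$ and $V_i\not\subseteq P_b$, and that $B=|P_b\setminus(V_l\cup V_i)|\le\lambda/7$. Then $x_{lb'}\le B+31h$.

\medskip
By Lemma~\ref{partition}(c) we have $x_{ib}\ge\lambda/6-B>2\delta$, so $z_{ib}\le2\delta$ by (d). Let $a\ne b$ be a class meeting $V_i$. Lemma~\ref{partition}(f) and \eqref{local} give
$$x_{lb}+x_{lb'}-2\delta\le|P_a|\le y_{ia}+2\delta\le x_{lb}+B+30h+2\delta,$$
which proves the claim.

\head{Claim 2.} Let $uv$ be a blocked edge in $P_a$, with $u\in V_i$ and $v\in V_j$. Then some class $b\ne a$ satisfies $|P_b\setminus(V_i\cup V_j)|\le171h$ and $x_{ib},x_{jb}\ge\lambda/7$. All other cells of $V_i$ and $V_j$ are smaller than $\lambda/7$.

\medskip
Let $N$ be a $K_{p-1}$-free set obtained from $N_G(u)\cap N_G(v)$ by deleting at most $h$ vertices. For $b\ne a$ we have $|P_b\setminus(N\cup V_i\cup V_j)|\le61h$. Suppose that $|N\cap P_b|\ge110h$ for all $b\ne a$. Lemma~\ref{obstruction} then gives classes $b,b'\ne a$ and a part $V_l$, divided at both, containing all but at most $5h$ vertices of $N$ in each. Thus $x_{lb},x_{lb'}\ge105h$ and $l\notin\{i,j\}$. By Lemma~\ref{partition}(d), we may label $b,b'$ so that $x_{jb}\le2\delta$. Then $|P_b\setminus(V_l\cup V_i)|\le67h$, and Claim 1 gives $x_{lb'}\le98h$, a contradiction.

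Hence $|P_b\setminus(V_i\cup V_j)|\le171h$ for some $b\ne a$. As $|P_b|\ge\lambda/3$, we may assume that $x_{ib}\ge\lambda/7$. Lemma~\ref{partition}(c) and \eqref{local} give $\lambda/6\le y_{ia}\le x_{jb}+201h$, so $x_{jb}\ge\lambda/7$ too. If $V_i$ had a cell of size at least $\lambda/7$ in another class, then Claim 1, with $(i,j)$ in place of $(l,i)$, would bound this size by $202h$. The same applies to $V_j$. This proves Claim 2.

\medskip
By Claim 2, the index $i$ determines $b$, and hence also $j$. So the pairs $\{i,j\}$ carrying a blocked bad edge are pairwise disjoint. For such a pair, the number of blocked bad edges between $V_i$ and $V_j$ is at most $\tau_{ij}=\sum_{a\ne b}x_{ia}x_{ja}$.

We now modify the random assignment used for \eqref{round}. For each such pair, let $\theta=\min\{1,x_{ib}x_{jb}/\tau_{ij}\}$, and change the joint law of the classes of $V_i$ and $V_j$ as follows. For each $a\ne b$, subtract $\theta x_{ia}x_{ja}/(n_in_j)$ from the probabilities of $(a,a)$ and $(b,b)$, and add it to those of $(a,b)$ and $(b,a)$. This is a probability distribution with the same marginals. Different pairs and the remaining parts stay independent. The expected number of edges of $K$ inside classes falls by $2\sum\theta\tau_{ij}$, so
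$$\loss(\cP)\ge2\sum\min\{\tau_{ij},\lambda^2/49\}.$$
Since $\loss(\cP)<\lambda^2/49$, every minimum equals $\tau_{ij}$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{general} and \ref{structure}}\label{proofs}

We first prove a linear bound with an unspecified absolute constant. We partition a random transversal and then classify every vertex by its neighbourhood in that transversal. This is in the spirit of agreement testing \cite{DFH}. The fractional packing of triples in Claim 1 below is borrowed from correlation clustering \cite{ACN}.

\begin{theorem}\label{linear}
There is an absolute constant $C_0$ such that every $K_t$-free $G\subseteq K$ has a partition with at most $C_0m(G)$ bad edges in which some class has at most $4\lambda$ vertices.
\end{theorem}

\begin{proof}
Write $m=m(G)$. All implied constants are absolute. We begin by showing that $D(G)=O(m)$ under the additional assumption
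\begin{equation}\label{bounded}
n_i\le4\lambda\ \text{ for all }i,\qquad d_M(v)\le4\lambda\ \text{ for all }v.
\end{equation}
Put $\gamma=1/200$, $\bar m=m/\lambda^2$, $w_i=n_i/\lambda$ and $w(I)=\sum_{i\in I}w_i$. Let $T=(v_1,\ldots,v_r)$, where the $v_i\in V_i$ are independent and uniformly random. For $u\in V_i$, define
$$N_T(u)=\{l\ne i:uv_l\in E(M)\},\qquad d_T(u)=w(N_T(u)).$$
These do not depend on $v_i$, and $\E\, d_T(u)\le4$.

Let $G_T\subseteq K$ join $V_i$ completely to $V_j$ when $v_iv_j\in E(G)$, and have no other edges. It is $K_t$-free, and $\E\,m(G_T)=m$. For each $T$ fix a partition given by Lemma~\ref{blowup}. We regard it as a partition $\pi_T$ of $\{1,\ldots,r\}$, and write $\pi_T(i)$ for the class of $i$. Call a pair $\{i,j\}$ \emph{wrong} if the edges between $V_i$ and $V_j$ are bad or missing for $G_T$ and this partition. Then
\begin{equation}\label{wrong}
\E\sum_{\{i,j\}\text{ wrong}}w_iw_j\le3\bar m.
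\end{equation}
Let $Z_T$ be the set of $i$ for which
$$w\big(N_T(v_i)\,\triangle\,(\pi_T(i)\setminus\{i\})\big)>\gamma\qquad\text{or}\qquad w(\pi_T(i))<1/4.$$
By \eqref{wrong} and Lemmas~\ref{small} and~\ref{blowup},
\begin{equation}\label{ZT}
\E\,w(Z_T)\le(6/\gamma+8)\bar m.
\end{equation}

A \emph{cherry} is a set of three vertices in distinct parts spanning exactly two edges of $M$.

\head{Claim 1.} There are at most $84m\lambda$ cherries.

\medskip
Every cherry $\{v_i,v_j,v_l\}$ in $T$ contains a wrong pair. If this pair is $\{i,j\}$, then $l\in N_T(v_i)\cup N_T(v_j)$. Hence
$$\sum_{\text{cherries in }T}\frac{w_iw_jw_l}{d_T(v_i)+d_T(v_j)+d_T(v_l)}\le\sum_{\{i,j\}\text{ wrong}}w_iw_j.$$
Conditioned on the three vertices of a cherry, the denominator has expectation at most $12+16=28$, by \eqref{bounded}. By Jensen's inequality, the expectation of the left side is at least the number of cherries divided by $28\lambda^3$. The claim follows from \eqref{wrong}.

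\medskip
Let $T'=(v_1',\ldots,v_r')$ be an independent copy of $T$, and put
$$I=\{i:d_T(v_i')\le1\text{ and }d_T(v_i)\ge d_T(v_i')+\gamma\},\qquad\Sigma=\E\sum_{i\in I}w_id_T(v_i).$$

\head{Claim 2.} $\Sigma\le40\gamma^{-3}\bar m$.

\medskip
For $i\in I$, let $g_i=d_T(v_i)-d_T(v_i')$. Then $g_i\ge\gamma d_T(v_i)/2$. Form $J\subseteq I$ by keeping each element independently with probability $\theta=\gamma^2/10$, and replace $v_i$ by $v_i'$ for $i\in J$. The new transversal has a blow-up of nonnegative deficit, so
$$0\le\frac{m(G_T)}{\lambda^2}-\sum_{i\in J}w_ig_i+\sum_{\{i,j\}\subseteq J}w_iw_j\big(\one[v_iv_j\in E(M)]+\one[v_i'v_j'\in E(M)]\big).$$
Taking expectations, we obtain
$$\bar m\ge\frac{\theta\gamma}2\Sigma-\frac{\theta^2}2\,\E\sum_{i\in I}w_i\big(d_T(v_i)+d_{T'}(v_i')\big).$$
The event $i\in I$ depends only on $T$ and $v_i'$. Given these, on that event, $d_{T'}(v_i')$ has expectation at most $4\le4d_T(v_i)/\gamma$. Thus $\bar m\ge(\theta\gamma/2-5\theta^2/(2\gamma))\Sigma=\gamma^3\Sigma/40$, as claimed.

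\medskip
Say that $u\in V_i$ \emph{fits} a class $Q$ of $\pi_T$ if $w(Q)\ge1/4$ and $w(N_T(u)\,\triangle\,(Q\setminus\{i\}))\le4\gamma$.

\head{Claim 3.} The expected number of vertices fitting no class is $O(m/\lambda)$.

\medskip
Let $u\in V_i$ fit no class. Suppose first that $d_T(u)<\gamma$. Then $i\in Z_T$ or $d_T(v_i)>2\gamma$, since otherwise $u$ fits $\pi_T(i)$. The expected number of such $u$ is at most $\lambda\,\E w(Z_T)+\lambda\Sigma/\gamma$.

Suppose next that $d_T(u)\ge\gamma$. For $l\in N_T(u)$, let $J_l=(N_T(u)\,\triangle\,N_T(v_l))\setminus\{i,l\}$. If $l\notin Z_T$, then $w(J_l)>\gamma$, since otherwise $u$ fits $\pi_T(l)$. Therefore
$$\gamma\le w(N_T(u)\cap Z_T)+\gamma^{-1}\sum_{l\in N_T(u)}w_l\,w(J_l).$$
Summed over all $u$, the first term is at most $4\lambda w(Z_T)$. Each $j\in J_l$ gives a cherry $\{u,v_l,v_j\}$, so by Claim 1 the sum of the second term over all $u$ has expectation $O(m/\lambda)$. Together with \eqref{ZT} and Claim 2, this proves the claim.

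\head{Claim 4.} The expected number of edges of $G$ whose ends fit a common class is $O(m)$.

\medskip
Let $u\in V_i$ and $v\in V_j$ be adjacent and fit $Q$. If $w(Q\setminus\{i,j\})\ge9\gamma$, then $w(N_T(u)\cap N_T(v))\ge\gamma$. Each $l$ in this intersection gives a cherry $\{u,v,v_l\}$. By Claim 1, the expected number of these edges is at most $84m/\gamma$.

Now let $w(Q\setminus\{i,j\})<9\gamma$. As $w(Q)\ge1/4$, we may assume that $i\in Q$ and $w_i>4\gamma$. Since $v$ fits $Q$, it follows that $v_iv\in E(M)$. Let $T^*$ be obtained from $T$ by substituting $u$ for $v_i$ and $v$ for $v_j$. As $uv\in E(G)$, we have $d_{T^*}(u),d_{T^*}(v)\le13\gamma$. To count these edges, we fix $i,j$, choose $u\in V_i$ and $v\in V_j$ uniformly at random, and weight probabilities by $\lambda^2w_iw_j$. There are two cases.

If $w_j\le14\gamma$, then $j\in Z_{T^*}$, because otherwise $w(\pi_{T^*}(j))\le28\gamma<1/4$. The transversal $T^*$ is uniform and independent of $v_i$. So the expected number of these edges is at most
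$$\lambda^2\sum_jw_j\,\E\Big[\one[j\in Z_T]\sum_{i\ne j}w_i\one[v_i'v_j\in E(M)]\Big]\le4\lambda^2\,\E w(Z_T).$$

If $w_j>14\gamma$, then $d_{T^*}(v_i)\ge w_j>d_{T^*}(u)+\gamma$. Substitute only $v$ into $T$, and let $u$ play the role of $v_i'$. For this uniform transversal we have $i\in I$ and $j\in N_T(v_i)$. So the expected number of these edges is at most $\lambda^2\Sigma$. Claim 4 now follows from \eqref{ZT} and Claim 2.

\medskip
Put each vertex that fits some class into such a class. Add the remaining vertices one at a time, each to a smallest class. Since $|V|\le4p\lambda$, each addition creates at most $4\lambda$ bad edges. Claims 3 and 4 give $D(G)\le C_1m$ for an absolute constant $C_1$, under assumption \eqref{bounded}.

\medskip
We now remove this assumption. Let $C_0=\max\{C_1,4\}$. Take $s$ and $U$ as in Lemma~\ref{scale}(b) with $L=4$, and put $D^*(G)=D_{p-s}(G[U])$. The $s$ parts outside $U$ can each be given their own class, and $|U|\le4(p-s)\lambda$. So it suffices to prove $D^*(G)\le C_0m(G)$.

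Take a counterexample with $m$ as small as possible. In each part outside $U$ in turn, rewire all vertices to the neighbourhood of a vertex of largest degree in that part. This changes neither $D^*$ nor, by minimality, $m$. We may therefore assume that vertices in the same part outside $U$ have the same neighbourhood.

Some vertex $u$ has $|V\setminus N_G(u)|<3\lambda$. Otherwise every vertex of $U_0$ has $M$-degree at least $2\lambda$, and Lemma~\ref{scale}(a) gives $m\ge\lambda|U_0|-D(K)\ge\lambda|U_0|/2\ge D^*(G)$.

If some $v\in V_i$ had $d_M(v)>4\lambda$, then rewiring it to $N_G(u)\setminus V_i$ would lower $m$ by more than $\lambda$ and lower $D^*$ by at most $4\lambda$. This would give a smaller counterexample. So $M$ has maximum degree at most $4\lambda$. No edge of $M$ meets a part outside $U$, since its other end would be joined in $M$ to that whole part.

Hence $G[U]$ is $K_{p-s+1}$-free and satisfies \eqref{bounded}. By Lemma~\ref{scale}(b), its deficit in $K[U]$ with $p-s$ classes is at most $m$. Thus $D^*(G)\le C_1m$, a contradiction.
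\end{proof}

\head{Proof of Theorem~\ref{main}.}
Let $h=\lambda/10^4$. In view of Theorem~\ref{linear}, it suffices to prove the following. If $m_0>0$ and $\Delta=(C_0+1)m_0\le h^2/1000$, then every $K_t$-free $G\subseteq K$ with $m(G)\le m_0$ satisfies
$$D(G)\le(1+\eta)m(G),\qquad\text{where }\eta=2\Delta/h^2=O(m_0/\lambda^2).$$
Indeed, in the remaining range $\lambda^2=O(m)$, and so $C_0m=O(m^2/\lambda^2)$.

By \eqref{identity} and Theorem~\ref{linear}, an optimal partition of any such graph satisfies \eqref{setting}. Let $G$ be a counterexample with $m=m(G)$ as small as possible.

Suppose that some $v\in V_i$ has $g=d_M(v)-\nu_i(G)>12h$. Rewire $v$ to a set $N_G(u)\setminus V_i$ attaining $\nu_i(G)$. The resulting graph $G'$ is $K_t$-free, with $m(G')=m-g$ and $\nu_i(G')=\nu_i(G)$. Let $\cP$ be optimal for $G'$, and let $\beta=\min_a|N_G(v)\cap P_a|$. By moving $v$ to a class attaining $\beta$, and by the minimality of $m$, we get
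$$(1+\eta)m<D(G)\le D(G')+\beta\le(1+\eta)(m-g)+\beta.$$
So $\beta>(1+\eta)g>12h$. The set $N_G(v)$ spans no $K_p$ in $G'$. Lemma~\ref{vertex}, applied to $G'$ and this set, gives $g\ge\beta-19\delta$. Hence $19\delta>\eta g>12\eta h=24\delta$, which is absurd.

Therefore Lemma~\ref{blocked} applies to $G$ and an optimal partition $\cP$ of $G$. Every edge is blocked, because $G$ is $K_t$-free. So $\loss(\cP)\ge2D(G)$, and \eqref{identity} gives $m\ge D(G)$. This contradiction completes the proof.\done

\head{Proof of Theorem~\ref{general}.}
Let $q=|V(F)|$, so that $G$ is $K_t^q$-free, and let $A$ be large in terms of $F$ and $\epsilon$. Since $D(G)\le D(K)\le p\lambda^2/2$, we may assume that $m\le p\lambda^2/2$. Then $e(M)\le p\lambda^2$. Fewer than $p$ parts are larger than $\lambda$, so for some $L\in\{1,A,\ldots,A^{p-1}\}$ no part has size in $(L\lambda,AL\lambda]$. Take $s$ and $U$ as in Lemma~\ref{scale}(b).

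Let $Z$ be the set of vertices of $U$ with $M$-degree at least $AL\lambda/(2tq)$. Then $|Z|\le4tpq\lambda/(AL)$, so at most $4tp^2q\lambda^2/A$ edges of $G[U]$ meet $Z$.

We claim that $G[U\setminus Z]$ is $K_{t-s}^q$-free. The vertices of a copy would have at least $A\lambda/2$ common neighbours in each of the $s$ parts outside $U$. Choose $q$ of these at random in each part. The expected number of edges of $M$ among the chosen vertices is at most $p\lambda^2(2q/(A\lambda))^2<1$. So $G$ would contain $K_t^q$, which proves the claim.

We have $\lambda\le|U|\le pA^p\lambda$. By Lemma~\ref{removal}, for large $\lambda$ we can make $G[U]$ $K_{t-s}$-free by deleting at most $\rho=(4tp^2q+1)\lambda^2/A$ edges in all. By Lemma~\ref{scale}(b), the resulting graph has deficit at most $m+\rho$ in $K[U]$ with $p-s$ classes. Apply Theorem~\ref{main} to it, and give each part outside $U$ its own class. The bound in Theorem~\ref{main} is increasing and $(1+2C)$-Lipschitz in $m$. The total extra cost is therefore at most $(2+2C)\rho\le\epsilon\lambda^2$.\done

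\head{Proof of Theorem~\ref{structure}.}
Choose $A$ large in terms of $r$, and then $c_r$ small. Since $\lambda\le rn_p$, Theorem~\ref{general} and \eqref{identity} give a partition with
$$\loss(\cP)+\mis(\cP)+\bad(\cP)\le\Delta:=(2C+5)c_r\epsilon^2n_p^2,$$
and we may assume that $\Delta\ge1$. There are fewer than $r^2$ cells. So for some $h=A^q\sqrt\Delta$ with $1\le q\le r^2$, no cell has size in $[h/A,h)$. For small $c_r$, condition \eqref{setting} holds and $h<\epsilon n_p$. Call a cell \emph{large} if it has at least $h$ vertices. A part is divided at $a$ exactly when it has large cells in $P_a$ and in another class.

Put $\ell_b=y_{j(b)b}$ if some part is divided at $b$, and $\ell_b=|P_b|$ otherwise. We claim that
\begin{equation}\label{level}
y_{ia}\le\ell_b+3\delta\qquad\text{for every large cell }V_i\cap P_a\text{ and every }b.
\end{equation}
This follows from Lemma~\ref{partition}(b), unless some $V_j$ with $j\ne i$ is divided at $b$. In that case take two large cells of $V_j$, in classes $c,c'$ with $x_{jc}\le x_{jc'}$. By (b), both $y_{jc}$ and $y_{jc'}$ are at most $\ell_b+\delta$.

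If $a\ne c$, move $V_j\cap P_c$ to class $c'$, which raises the loss by at most $\Delta$, and then move $V_i\cap P_a$ to class $c$. By \eqref{round}, $y_{ia}\le y_{jc}+2\delta$. If $a=c$, move $V_j\cap P_{c'}$ to class $c$, which raises the loss by at most $x_{jc'}\delta$, and then move $V_i\cap P_a$ to class $c'$. This gives
$$x_{ia}(y_{ia}+x_{jc'}-y_{jc'})\le\Delta+x_{jc'}\delta,$$
and so $y_{ia}\le y_{jc'}+\delta$. Thus \eqref{level} holds.

Delete all cells that are not large, and all vertices lying in more than $\sqrt\Delta$ bad or missing edges. This removes at most $2r^2h/A$ vertices, and every remaining nonempty cell has size at least $h/2$. By Lemma~\ref{partition}(d), (S1) now holds. Let $\ell$ be the smallest size of an integral part, and put $\sigma=\lceil4r^2h/A\rceil$. By \eqref{level}, removing any nonempty cell from its class leaves at most $\ell+\sigma$ vertices. By \eqref{level} and Lemma~\ref{partition}(f), every partial $V_j$ has at most $\ell+\sigma$ vertices.

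We finish by trimming, as in \cite[Lemma 2.6]{CLY}.
\begin{itemize}
\item Delete $\sigma$ vertices from each nonempty cell of each partial $V_j$.
\item In each partial class, delete at most $\sigma$ further vertices so that its integral part has size exactly $\ell$.
\item In each non-partial class of size at least $\ell+r\sigma$, delete $\sigma$ vertices from each part it contains.
\end{itemize}
As $A$ is large, $r\sigma<h/4$, so no cell disappears. Every integral part still has size at least $\ell$, and (S1)--(S3) hold. For (S4), a trimmed class either consists of one part or has lost at least $\sigma$ vertices outside any given integral $V_i$. In an untrimmed class, removing a part leaves fewer than $\ell+r\sigma-h/2<\ell$ vertices.

The set $X$ of all deleted vertices has size at most $h<\epsilon n_p$, and each remaining vertex lies in at most $\sqrt\Delta\le h$ bad or missing edges. So $\cP$ is $(X,\epsilon)$-stable. Finally, if $\ell<n_p-|X|$, then by (S3) and (S4) the sets $V_1\setminus X,\ldots,V_p\setminus X$ would be integral in distinct classes, contradicting the definition of $\ell$. Hence $\ell>(1-\epsilon)n_p$.\done

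\section{Applications}\label{applications}

Corollary~\ref{extremal} is immediate from Theorem~\ref{main}, so it remains to treat disjoint cliques.

\head{Proof of Theorem~\ref{cliques}.}
We use induction on $k$, the case $k=1$ being Corollary~\ref{extremal}. Let $k\ge2$, let $G$ be extremal, and put $h=\lambda/10^4$. We take $c_0$ small, so that in particular $kt\le h$. If $\sum_{i\ge t}n_i\le k-1$, we simply delete these parts, so assume otherwise.

Take a partition into unions of parts with loss zero. By Lemma~\ref{small}, its classes have size at least $\lambda/2$. At least $k-1$ vertices lie outside a fixed largest part of their class, and each of these has at least $\lambda/4$ neighbours in $K$ inside its class. Adding all edges of $K$ at $k-1$ such vertices gives a $kK_t$-free graph. Hence
\begin{equation}\label{lower}
e(G)\ge f+(k-1)\lambda/8.
\end{equation}

Suppose that $G-v$ is $(k-1)K_t$-free for some $v$. Then it is extremal in $K-v$, since replacing it by a larger $(k-1)K_t$-free graph would keep $G$ $kK_t$-free. By Lemma~\ref{scale}(c) the induction hypothesis applies to $G-v$, and we are done.

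We may thus assume that for every $v$ there is a set $Z_v\not\ni v$ of $(k-1)t$ vertices spanning a copy of $(k-1)K_t$. Then $G-Z_v$ is $K_t$-free, and $N_G(v)\setminus Z_v$ is $K_p$-free. Rewiring $v\in V_i$ to $N_G(u)\setminus(Z_u\cup V_i)$, for any $u$, keeps $G$ $kK_t$-free. By extremality, $d_M(v)\le\nu_i(G)+h$.

Let $Z$ be one of the sets $Z_v$. By Lemma~\ref{scale}(a) and (c), every partition of $K-Z$ into unions of parts has a class of size at most $\lambda$. Adding $Z$ to such a class shows that $D(K)\le D(K-Z)+2|Z|\lambda$. Since $e(M)\le D(K)$, the deficit of $G-Z$ in $K-Z$ is at most $2|Z|\lambda$. Apply Theorem~\ref{linear} to $G-Z$, and add $Z$ to a class of size at most $4\lambda$. This gives $D(G)\le(2C_0+5)kt\lambda$.

By \eqref{identity}, for small $c_0$ an optimal partition $\cP$ of $G$ satisfies \eqref{setting} with $\Delta=h^2/1000$. So Lemma~\ref{blocked} applies. Any $k$ disjoint edges that are not blocked could be extended greedily to a copy of $kK_t$, because $kt\le h$. Thus the bad edges that are not blocked are covered by $2(k-1)$ vertices, and there are at most $30(k-1)h$ of them. By Lemma~\ref{blocked} and \eqref{identity},
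$$e(G)\le f-\loss(\cP)+\tfrac12\loss(\cP)+30(k-1)h<f+(k-1)\lambda/8.$$
This contradicts \eqref{lower} and completes the proof.\done

\end{document}
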